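\documentclass[12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Och}{\Omega^{ch}}
\newcommand{\Olog}{\Omega^{ch}_{X}(\log D)}
\newcommand{\Ell}{\operatorname{Ell}}

\title{Closed frames and the chiral de Rham complex of a pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bouaziz attached a sheaf of vertex algebras $\Omega^{ch}_{X}(\log D)$ to a
smooth variety $X$ with a simple normal crossings divisor $D$. He showed that
a volume form on $X\setminus D$ gives it a topological structure, and that for
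a log Calabi-Yau pair this structure extends and the character is elliptic. We
give a short proof of these results. The sheaf is generated by logarithmic
forms and vector fields under two odd derivations, so it needs no gluing. The
whole topological structure comes from one product of the volume form with its
inverse, and this product is logarithmic because $d\log h$ is logarithmic for
every unit $h$ on $X\setminus D$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Throughout, $X$ is a smooth complex algebraic variety of dimension $d\geq 1$,
$D$ is a simple normal crossings divisor, and $j:X^{*}\to X$ is the inclusion
of its complement. We write $\cE=\Omega^{1}_{X}(\log D)$, so that $\cE^{*}$ is
the bundle of vector fields tangent to $D$.

\subsection{The story so far}
Malikov, Schechtman and Vaintrob \cite{MSV} constructed the chiral de Rham
complex $\Och_{Y}$ of a smooth variety $Y$, and found that a volume form makes
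it a sheaf of topological vertex algebras. Bouaziz \cite{Bou} extended this to
pairs in three steps. He writes down a model on a formal disc and checks that
coordinate changes preserving the divisor preserve the model. He shows that
the supercurrent $Q$ is logarithmic by a mode computation in monomial
coordinates adapted to the volume form. He then computes the character from
the residue sequence, after extending the elliptic class to virtual bundles. A
related construction for surfaces with $A_{n}$ singularities, also by gluing,
is due to Tan \cite{Tan}.

\subsection{The main idea}
The sheaf $\Och_{X^{*}}$ carries two odd derivations $\delta=Q_{(0)}$ and
$\kappa=G_{(0)}$ which involve no choices. We close up $\cO_{X}$, $\cE$ and
$\cE^{*}$ under these and the vertex operations. In a frame
$\theta^{1},\dots,\theta^{d}$ of $\cE$ consisting of closed forms, the result
is the usual free field algebra with coefficients regular on $X$.

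For the symmetry we work with the current $J$ in place of $Q$. A volume form
$\omega=h\,\theta^{1}\wedge\dots\wedge\theta^{d}$ has current
$$J_{\omega}=\omega_{(d-2)}\,\omega^{-1}=\sum_{i}c^{i}b_{i}+\kappa(d\log h).$$
The middle expression is global, the last is visibly logarithmic, and the
other three currents are obtained from $J_{\omega}$ by applying $\delta$ and
$\kappa$. This treats all volume forms and any number of components of $D$ at
once.

\subsection{Results}
The statements below are those of \cite{Bou}; our contribution is the proof. A
\emph{volume form} is a nowhere vanishing regular form of top degree.

\begin{theorem}\label{A}
\begin{enumerate}
\item There is a sheaf of conformally graded vertex algebras
$\Olog\subset j_{*}\Och_{X^{*}}$ whose weight $0$ part is the algebra
$\Omega_{X}(\log D)$ of logarithmic forms.
\item Every volume form $\omega$ on $X^{*}$ determines a topological structure
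of rank $d$ on $\Olog$.
\item If $D$ is anticanonical and $\omega$ trivialises
$\Omega^{d}_{X}(\log D)$, then $\omega$ determines an extended topological
structure.
\end{enumerate}
\end{theorem}

For $X$ proper, let $\Olog_{n,k}$ be the part of weight $n$ and fermionic
charge $k$, and put
$$\Ell_{X,D}(q,y)=\sum_{n,k}q^{n}(-y)^{k}\,\chi\big(X,\Olog_{n,k}\big).$$
This is the alternating trace of $q^{L_{0}}(-y)^{J_{0}}$ on cohomology. For
$0<|q|<1$ let $\Theta$ be the line bundle on $E_{q}=\C^{*}/q^{\Z}$ with
automorphy factor $-y^{-1}$.

\begin{theorem}\label{B}
Let $X$ be proper and $D$ anticanonical. Then $\Ell_{X,D}$ is holomorphic for
$|q|<1$, $y\in\C^{*}$, and for $q\neq0$
$$\Ell_{X,D}(q,qy)=(-y)^{-d}\Ell_{X,D}(q,y),$$
that is, $\Ell_{X,D}\in\Gamma(E_{q},\Theta^{\otimes d})$. At $q=0$ it is the
genus $\chi_{-y}(X^{*})=\sum_{p}(-y)^{p}\chi(X,\Omega^{p}_{X}(\log D))$, and
at $y=1$ it is the Euler characteristic of $X^{*}$.
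\end{theorem}

Theorem \ref{A} is proved in section 3 and Theorem \ref{B} in section 4. In
section 5 we read off the remaining theorem of \cite{Bou}, on log jets. We use
no result of \cite{Bou}. Like that paper, we take the ordinary chiral de Rham
complex as given.

\subsection{Sources of the ideas}
Logarithmic coordinates for the chiral de Rham complex go back to Borisov
\cite[\S6]{Bor}. Coordinate-free generators appear in \cite{LL} and
\cite{BHS}, and Heluani \cite{Hel} defines a sheaf by generators and relations
for any Courant algebroid. Working inside $j_{*}\Och_{X^{*}}$ spares us the
relations. The use of $Q_{(0)}$ to reach the fields $\beta$ from the fields
$b$ is already part of the invariance proof in \cite{Bou}; here it becomes
part of the definition. That $J$ occurs in the operator product of the volume
form with its inverse is a feature of Odake's algebra \cite{Oda}. The
filtration in section 4 is of the kind used by Song \cite{Song} when $D$ is
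empty, and the theta function argument is the standard one for elliptic
genera, as in \cite{BL}.

\section{Chiral de Rham complex}

\subsection{Vertex algebra conventions}
We write $v(z)=\sum v_{(n)}z^{-n-1}$ and $vw=v_{(-1)}w$, and $\partial$ is the
translation operator. Repeated indices are summed unless we say otherwise. We
need three standard facts \cite{Kac}. The mode $v_{(0)}$ is a derivation of
all products and commutes with $\partial$. The subalgebra generated by a set
$S$ is spanned by the vectors obtained from the vacuum by applying modes of
elements of $S$. Finally, with the Koszul sign,
\begin{equation}\label{no}
(vw)_{(n)}=\sum_{m<0}v_{(m)}w_{(n-1-m)}\pm\sum_{m\geq0}w_{(n-1-m)}v_{(m)}.
\end{equation}

\subsection{The sheaf $\Och_{Y}$}
Let $R=\C[[\gamma^{1},\dots,\gamma^{d}]]$ and
$\xi_{i}=\partial/\partial\gamma^{i}$. Let $V$ be the $bc\beta\gamma$ system
with coefficients in $R$, with the signs of \cite{MSV}:
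$$\beta_{i}(z)\gamma^{k}(w)\sim\frac{\delta_{ik}}{z-w},\qquad
b_{i}(z)c^{k}(w)\sim\frac{\delta_{ik}}{z-w}.$$
Put $u^{i}=\partial\gamma^{i}$. The vectors $u^{i},\beta_{i},c^{i},b_{i}$ have
weights $1,1,0,1$ and charges $0,0,1,-1$. As a vector space
$$V=R\otimes F,\qquad
F=\C\big[u^{i}_{(n)},\beta_{i,(n)}\big]_{n<0}\otimes
{\textstyle\bigwedge}\big[c^{i}_{(n)},b_{i,(n)}\big]_{n<0},$$
and $F$ is finite dimensional in each weight. The modes act as follows
\cite[1.4, 1.5, 3.1]{MSV}.

\begin{itemize}
\item[(M1)] We have $\beta_{i,(0)}=\xi_{i}\otimes1$ and $u^{i}_{(0)}=0$. The
other modes of $u,\beta,c,b$ act on $F$ alone. The negative ones act by
multiplication. The rest are constant multiples of derivatives in a conjugate
variable, where $u$ is conjugate to $\beta$ and $c$ to $b$.
\item[(M2)] For $f\in R$ we have Taylor's formula
$$f(z)=\sum_{a\in\Z_{\geq0}^{d}}\frac{\xi^{a}(f)}{a!}\otimes\Delta(z)^{a},
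\qquad \Delta^{i}(z)=-\sum_{n\neq0}\frac{u^{i}_{(n)}}{n}z^{-n}.$$
For a given mode and a given vector only finitely many terms contribute.
\end{itemize}

The vectors
$$L=u^{i}\beta_{i}+\partial c^{i}\,b_{i},\qquad J=c^{i}b_{i},\qquad
Q=\beta_{i}c^{i},\qquad G=u^{i}b_{i}$$
satisfy the relations of the topological vertex algebra $\mathbf{top}\{d\}$ of
rank $d$, and $L_{0}$, $J_{0}$ are the weight and charge operators
\cite[2.1--2.3]{MSV}. The odd derivations $\delta=Q_{(0)}$ and
$\kappa=G_{(0)}$ satisfy
\begin{equation}\label{susy}
\begin{gathered}
\delta f=\xi_{i}(f)c^{i},\qquad \delta c^{i}=0,\qquad \delta b_{i}=\beta_{i},\\
\kappa f=0,\qquad \kappa c^{i}=u^{i},\qquad \kappa b_{i}=0.
\end{gathered}
\end{equation}

The following is all that we use about the global theory.

\begin{theorem}[{\cite[\S3 and Theorem 4.2]{MSV}}]\label{msv}
A smooth variety $Y$ of dimension $d$ carries a sheaf of vertex algebras
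$\Och_{Y}$, graded by weight and charge, with weight $0$ part $\Omega_{Y}$.
Formal coordinates at a closed point give a graded embedding of the stalk into
$V$, which we call \emph{expansion}. Moreover:
\begin{enumerate}
\item $\cO_{Y}$, $\Omega^{1}_{Y}$ and $T_{Y}$ embed in $\Och_{Y}$, and in any
coordinates $f$, $f_{i}\,d\gamma^{i}$ and $f^{i}\xi_{i}$ expand to $f$,
$f_{i}c^{i}$ and $f^{i}b_{i}$.
\item The vector $L$ and the operators $\delta,\kappa$ do not depend on the
coordinates. They define a global section and two derivations of $\Och_{Y}$.
\item $\Och_{Y}$ is locally generated by $\cO_{Y}$, $\Omega^{1}_{Y}$, $T_{Y}$
and $\delta T_{Y}$.
\end{enumerate}
\end{theorem}

In particular, identities between sections may be checked on expansions.

\subsection{Extended topological symmetry}
The extended algebra $\mathbf{top}\{d\}^{!}$ is the subalgebra of $V$
generated by $L,J,Q,G$ and
$$\Omega^{+}=c^{1}\cdots c^{d},\qquad \Omega^{-}=b_{d}\cdots b_{1};$$
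see \cite{Oda} and \cite[1.4]{Flow}. A \emph{topological}, respectively
\emph{extended topological}, structure on a sheaf of vertex algebras is a
homomorphism from $\mathbf{top}\{d\}$, respectively $\mathbf{top}\{d\}^{!}$,
to its global sections. One may prefer to define the extended algebra by a
list of relations among these six vectors. That algebra maps onto ours, so our
results hold for it too.

The next lemma is the only operator product we have to compute.

\begin{lemma}\label{ope}
For every unit $h\in R$,
\begin{equation}\label{J}
(h\Omega^{+})_{(d-2)}(h^{-1}\Omega^{-})=J+\kappa(d\log h).
\end{equation}
Moreover $Q=-\delta J$, $G=\kappa J$ and $L=\delta\kappa J$.
\end{lemma}

\begin{proof}
The algebra $V$ is the tensor product of its bosonic part and $d$ fermionic
pairs. Hence, with no sum over $i$,
\begin{align*}
(h\Omega^{+})(z)\,(h^{-1}\Omega^{-})
&=\big(h(z)h^{-1}\big)\prod_{i}\big(c^{i}(z)b_{i}\big)\\
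&=\big(1+z\,h^{-1}\partial h+O(z^{2})\big)
\prod_{i}\big(z^{-1}+c^{i}b_{i}+O(z)\big).
\end{align*}
The coefficient of $z^{1-d}$ is $J+h^{-1}\partial h$. By \eqref{susy} we have
$h^{-1}\partial h=h^{-1}\xi_{i}(h)u^{i}=\kappa(d\log h)$. The last three
identities follow from \eqref{susy} by the Leibniz rule.
\end{proof}

\section{The logarithmic chiral de Rham complex}

\subsection{Local models}
A \emph{closed frame} on an open set $U\subset X$ is a basis
$\theta^{1},\dots,\theta^{d}$ of $\cE|_{U}$ consisting of closed forms. Such
frames exist near every point: if $t_{1},\dots,t_{d}$ are \'etale coordinates
with $D=\{t_{1}\cdots t_{r}=0\}$, take
\begin{equation}\label{frame}
d\log t_{1},\ \dots,\ d\log t_{r},\ dt_{r+1},\ \dots,\ dt_{d}.
\end{equation}

Fix a closed frame, with dual basis $\xi_{i}$ of $\cE^{*}|_{U}$. Let $c^{i}$
and $b_{i}$ be the sections of $j_{*}\Och_{X^{*}}$ given by $\theta^{i}$ and
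$\xi_{i}$, and put
$$u^{i}=\kappa c^{i},\qquad \beta_{i}=\delta b_{i}.$$
At each closed point of $U\cap X^{*}$, the formal Poincar\'e lemma gives
coordinates with $d\gamma^{i}=\theta^{i}$, and so with
$\partial/\partial\gamma^{i}=\xi_{i}$. We call them \emph{adapted}. By Theorem
\ref{msv} and \eqref{susy}, in adapted coordinates the sections
$u^{i},\beta_{i},c^{i},b_{i}$ expand to the vectors of $V$ with the same
names. Applying a monomial $m\in F$ in their negative modes to a function $f$
defines a map
$$\Phi_{\theta}:\cO_{U}\otimes F\longrightarrow (j_{*}\Och_{X^{*}})|_{U},
\qquad f\otimes m\longmapsto m\cdot f.$$

\begin{lemma}\label{local}
The map $\Phi_{\theta}$ is injective. Its image is the sheaf of vertex
subalgebras generated by $\cO_{U}$ and $u^{i},\beta_{i},c^{i},b_{i}$, and
these act on it by \textup{(M1)} and \textup{(M2)}.
\end{lemma}

\begin{proof}
In adapted coordinates $\Phi_{\theta}(f\otimes m)$ expands to
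$\hat f\otimes m$, where $\hat f$ is the Taylor series of $f$. As $X^{*}$ is
dense, $\Phi_{\theta}$ is injective. The rules (M1) and (M2) act on
coefficients only through products and the derivations $\xi_{i}$, and these
preserve $\cO_{U}$. So the image is stable under all modes of the listed
generators. It also contains the vacuum, and is obtained from the vacuum by
applying such modes.
\end{proof}

\subsection{The global sheaf}

\begin{definition}\label{def}
$\Olog$ is the subsheaf of $j_{*}\Och_{X^{*}}$ locally generated by $\cO_{X}$,
$\cE$ and $\cE^{*}$ under the vertex operations and the derivations
$\delta,\kappa$. Its sections are called \emph{logarithmic}.
\end{definition}

By Theorem \ref{msv}(3) it restricts to $\Och_{X^{*}}$ on $X^{*}$.

\begin{lemma}\label{global}
For every closed frame, $\Phi_{\theta}$ is an isomorphism from
$\cO_{U}\otimes F$ onto $\Olog|_{U}$.
\end{lemma}

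\begin{proof}
The generators in Lemma \ref{local} are logarithmic, so the whole image is.
Conversely, the image is a subalgebra containing $\cO_{U}$,
$\cE|_{U}=\bigoplus\cO_{U}c^{i}$ and $\cE^{*}|_{U}=\bigoplus\cO_{U}b_{i}$. It
contains $\beta_{i}c^{i}$ and $u^{i}b_{i}$, whose zero modes are $\delta$ and
$\kappa$, so it is stable under both derivations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
By Lemma \ref{global}, $\Olog$ is graded by weight and charge and contains the
conformal vector $L$. The weight $0$ part of $F$ is the exterior algebra on
the $c^{i}=\theta^{i}$. So the weight $0$ part of $\Olog$ is
$\bigwedge\cE=\Omega_{X}(\log D)$.
\end{proof}

\subsection{Topological symmetry of $\Olog$}

\begin{proof}[Proof of Theorem \ref{A}(2) and (3)]
In a closed frame on $U$ write
$\omega=h\,\theta^{1}\wedge\dots\wedge\theta^{d}$, with $h$ a unit on
$U\cap X^{*}$, and put
$$\Omega^{+}_{\omega}=h\,c^{1}\cdots c^{d},\qquad
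\Omega^{-}_{\omega}=h^{-1}b_{d}\cdots b_{1}.$$
In each product the factors have regular operator products with one another,
so they multiply as in an exterior algebra. These two sections are therefore
$\omega$ and its dual polyvector, and do not depend on the frame. Define four
more global sections of $\Och_{X^{*}}$ by
$$J_{\omega}=(\Omega^{+}_{\omega})_{(d-2)}\Omega^{-}_{\omega},\quad
Q_{\omega}=-\delta J_{\omega},\quad G_{\omega}=\kappa J_{\omega},\quad
L_{\omega}=\delta\kappa J_{\omega}.$$

At each closed point of $X^{*}$ there are formal coordinates with
$\omega=d\gamma^{1}\wedge\dots\wedge d\gamma^{d}$: start with adapted ones and
replace $\gamma^{1}$ by $\int_{0}^{\gamma^{1}}h\,d\gamma^{1}$. By Lemma
\ref{ope} for the unit $1$, our six sections expand in these coordinates to
$\Omega^{\pm},J,Q,G,L$. They therefore satisfy every relation which those
vectors satisfy, and it remains to see which of them are logarithmic.

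Applying \eqref{J} in adapted coordinates gives
$$J_{\omega}|_{U}=c^{i}b_{i}+\kappa(d\log h).$$
Near a point of $D$ we have $h=g\,t_{1}^{n_{1}}\cdots t_{r}^{n_{r}}$, with
$n_{i}\in\Z$ and $g$ invertible at that point. So $d\log h$ is a section of
$\cE$. By Definition \ref{def}, $J_{\omega}$ is logarithmic, and hence so are
$Q_{\omega},G_{\omega},L_{\omega}$. This proves (2). If $\omega$ trivialises
$\Omega^{d}_{X}(\log D)$, then $h^{\pm1}\in\cO(U)$, so $\Omega^{\pm}_{\omega}$
are logarithmic as well. This proves (3).
\end{proof}

\begin{remark}
By Lemma \ref{global}, both of $\Omega^{\pm}_{\omega}$ are logarithmic only if
$h^{\pm1}\in\cO(U)$. So in (3) the form must really have a simple pole along
every component of $D$. When $X$ is proper and connected and $D$ is
anticanonical, every nonzero section of $\Omega^{d}_{X}(\log D)$ has this
property.
\end{remark}

\begin{remark}
Although no proof here depends on it, let us check that our sheaf is the one
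in \cite{Bou}. Take the frame \eqref{frame}, with $t$ centred at $p$, and use
primes for the fields of the coordinates $t$. In \cite{Bou} a section is
logarithmic at $p$ if its formal expansion lies in the algebra $W$ generated
by $\C[[t]]$, the primed fields of index $i>r$, and
$$\partial t_{i}/t_{i},\qquad c'^{\,i}/t_{i},\qquad t_{i}b'_{i},\qquad
t_{i}\beta'_{i}\qquad(i\leq r,\ \text{no sum}).$$
The first three are $u^{i},c^{i},b_{i}$. For the fourth,
$\beta_{i}=\delta(t_{i}b'_{i})=c'^{\,i}b'_{i}+t_{i}\beta'_{i}$, and \eqref{J}
in one variable gives $c'^{\,i}b'_{i}=c^{i}b_{i}+u^{i}$. So $W$ is generated
by $\C[[t]]$ and $u,\beta,c,b$.

Over $X^{*}$ the frames $dt$ and $\theta$ give two identifications of $\Och$
with $\cO\otimes F$. By (M1) and (M2), the passage between them in either
direction and the modes of the generators are all given by differential
expressions in the functions involved. Lemma \ref{local} thus remains true
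with coefficients in $\C[[t]]$ or $\C[[t]][1/t_{1}\cdots t_{r}]$, and $W$
consists of the vectors whose coefficients in the frame $\theta$ lie in
$\C[[t]]$. A rational function lying in $\C[[t]]$ is regular at $p$, so the
two definitions agree by Lemma \ref{global}.
\end{remark}

\section{Character of cohomology}

Consider the bundle, bigraded by the powers of $q$ and $-y$,
$$\Ell(\cE)=\bigotimes_{n\geq1}
\operatorname{Sym}_{q^{n}}\cE\otimes\operatorname{Sym}_{q^{n}}\cE^{*}\otimes
{\textstyle\bigwedge}_{-yq^{n-1}}\cE\otimes
{\textstyle\bigwedge}_{-y^{-1}q^{n}}\cE^{*}.$$
It is glued from the sheaves $\cO_{U}\otimes F$ by letting the variables $u,c$
transform as a frame of $\cE$, and the variables $\beta,b$ as the dual frame.

\begin{lemma}\label{filt}
Each $\Olog_{n,k}$ has a finite filtration whose associated graded sheaf is
the vector bundle $\Ell(\cE)_{n,k}$.
\end{lemma}

\begin{proof}
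Define the \emph{degree} of a monomial in $F$ to be the number of $u$'s minus
the number of $\beta$'s, and filter $\cO_{U}\otimes F$ by the spans of
monomials of degree $\geq l$. This filtration is finite in each weight. By
(M1), a mode of $e\in\{u^{i},\beta_{i},c^{i},b_{i}\}$ shifts degree by at
least $\deg e$. By (M2), modulo operators which raise degree, $f_{(-1)}$ is
multiplication of coefficients by $f$ and the other modes of $f$ vanish. So
\eqref{no} gives, for $n<0$,
$$(fe)_{(n)}=f\cdot e_{(n)}+(\text{terms of degree}>\deg e).$$

Let $\tilde\theta^{i}=A^{i}_{k}\theta^{k}$ be another closed frame, with dual
frame $\tilde\xi_{i}=B^{k}_{i}\xi_{k}$. Then $\tilde c=Ac$ and $\tilde b=Bb$.
Applying $\kappa$ and $\delta$ gives
$$\tilde u=Au,\qquad \tilde\beta=B\beta+(dB)b.$$
The modes of $(dB)b$ are built from modes of functions, $c$ and $b$, so they
have degree $\geq0>\deg\beta$. Hence for every monomial $m$,
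$$\Phi_{\theta}^{-1}\Phi_{\tilde\theta}(f\otimes m)
=f\cdot m(Au,B\beta,Ac,Bb)+(\text{terms of higher degree}).$$
The same holds with the frames exchanged. So the filtration is independent of
the frame, and its associated graded has the transition functions of
$\Ell(\cE)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{filt} and properness, $\Olog_{n,k}$ has finite dimensional
cohomology and the same Euler characteristic as $\Ell(\cE)_{n,k}$. Let
$\epsilon_{1},\dots,\epsilon_{d}$ be the Chern roots of $\cE$ itself, and put
$$\vartheta(y)=\prod_{n\geq1}(1-q^{n-1}y)(1-q^{n}y^{-1}).$$
The Hirzebruch-Riemann-Roch theorem \cite[15.2.1]{Ful} gives
$\Ell_{X,D}=\int_{X}\operatorname{Td}(X)\,P$, where
$$P=\prod_{i=1}^{d}\frac{\vartheta(ye^{\epsilon_{i}})}
{\prod_{n\geq1}(1-q^{n}e^{\epsilon_{i}})(1-q^{n}e^{-\epsilon_{i}})}.$$
The integral is a finite linear combination of Taylor coefficients of $P$ at
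$\epsilon=0$, so it is holomorphic for $|q|<1$, $y\in\C^{*}$. Since
$\vartheta(qy)=-y^{-1}\vartheta(y)$, the substitution $y\mapsto qy$ multiplies
$P$ by $(-y)^{-d}e^{-\sum\epsilon_{i}}$. But
$\sum\epsilon_{i}=c_{1}(K_{X}+D)=0$, which proves the transformation law.

The value at $q=0$ is the contribution of weight $0$, which is
$\chi_{-y}(X^{*})$ by Theorem \ref{A}(1). At $y=1$ we have
$P=\prod_{i}(1-e^{\epsilon_{i}})$, which does not involve $q$. Hence
$$\Ell_{X,D}(q,1)=\Ell_{X,D}(0,1)
=\sum_{p}(-1)^{p}\chi\big(X,\Omega^{p}_{X}(\log D)\big).$$
This is the Euler characteristic of $X^{*}$, because the logarithmic de Rham
complex has hypercohomology $H^{*}(X^{*},\C)$ \cite[\S3]{Del}.
\end{proof}

\begin{example}
Let $X$ be a smooth proper toric variety and $D$ its toric boundary. The
invariant one-forms on the torus give a global closed frame, so
$\Olog\cong\cO_{X}\otimes F$. As $H^{*}(X,\cO_{X})=\C$, the cohomology is the
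free field algebra $F$, placed in degree $0$. Its character is
$\vartheta(y)^{d}\prod_{n\geq1}(1-q^{n})^{-2d}$, as found in \cite{Bou} for
$\mathbf{P}^{d}$.
\end{example}

\section{Spaces of log jets}

Functions generate a commutative vertex subalgebra of $\Och_{X^{*}}$, and
functions together with one-forms generate a larger one. Following \cite{Bou},
intersect their direct images with $\Olog$. The first intersection is the
sheaf of functions on a scheme $J_{\log D}(X)$ affine over $X$, the space of
\emph{log jets}. The second is denoted $\mathcal{V}^{c\gamma}_{X,D}$. Let
$\widetilde D$ be the preimage of $D$ in $J_{\log D}(X)$.

\begin{theorem}
As sheaves of commutative vertex algebras,
$\Omega_{J_{\log D}(X)}(\log\widetilde D)\cong\mathcal{V}^{c\gamma}_{X,D}$.
\end{theorem}

\begin{proof}
Work in a closed frame on $U$. Since $\kappa(g\,df)=g\,\partial f$, over
$X^{*}$ the $u^{i}$ lie in the subalgebra generated by functions. By (M1) and
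(M2), the two subalgebras are therefore freely generated over
$\cO_{U\cap X^{*}}$ by the $\partial^{n}u^{i}$, respectively by the
$\partial^{n}u^{i}$ and $\partial^{n}c^{i}$, for $n\geq0$. By Lemma
\ref{global} the intersections have the same description over $\cO_{U}$.

So $J_{\log D}(X)$ is locally $U\times\operatorname{Spec}\C[\partial^{n}u^{i}]$,
and its logarithmic one-forms have the basis $\theta^{i}$,
$d(\partial^{n}u^{i})$. Over $X^{*}$ consider the algebra map which fixes
functions on the jet space and sends $dg$ to $\delta g$. It is independent of
the frame and commutes with $\partial$. It takes the above basis to $c^{i}$,
$\partial^{n+1}c^{i}$, and so restricts to the required isomorphism.
\end{proof}

\end{document}
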